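# Stability of color-flavor locked strange matter at arbitrary pairing strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound both edges of the stability window of strange matter in the bag model with BCS pairing, without expanding in the gap or in the strange quark mass $m_s$, and for any pointwise attractive pairing kernel. The pressure of neutral three-flavor matter, maximized over all homogeneous pairing patterns, lies between two expressions built from flavor-symmetric color-flavor locked (CFL) matter. For a flavor-independent kernel these agree through order $m_s^2$ at every coupling. We also show that the ratio of the CFL and two-flavor (2SC) condensation energies always lies between the optimal constants $3/2$ and $25/12$. The CFL equation of state therefore fixes a minimum bag constant, which grows with the gap. For the usual equation of state with $\Delta=150$ MeV, this minimum rises from 57 to at least 83 MeV fm$^{-3}$, and the largest allowed stellar mass falls from about $3.0$ to $2.3\,M_\odot$.

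## I. Introduction

The possibility that strange quark matter is the ground state of hadronic matter [1] is usually assessed through the window of Farhi and Jaffe [2]. The bag constant $B$ must be small enough to bind three-flavor matter and large enough to leave two-flavor matter unbound. After the CFL phase was identified [3] and found to be neutral without electrons [4], Lugones and Horvath [5] showed that its condensation energy $3\Delta^2\mu^2/\pi^2$ moves the right edge of the window to much larger $B$. They worked to order $\Delta^2$, assumed the CFL pattern, and kept the left edge at its unpaired value of 57 MeV fm$^{-3}$. This window has been carried over to studies of strange stars [6].

Later work has refined particular aspects. Alford and Rajagopal compared the neutral CFL and 2SC phases in an expansion in $\Delta$ and $m_s$ [7]. Zhang and Mann drew stability lines for both phases at order $\Delta^2$ [8]. Yuan, Li and Gao studied the absolute stability of each phase numerically in Nambu–Jona-Lasinio models [9]. Geißel, Gorda and Braun obtained the $\alpha_s\Delta^2$ and $m_s^2\Delta^2$ terms of the CFL pressure [10]. For massless quarks, the preference for CFL pairing is known at weak coupling and near the critical temperature [11]. These results rest on an expansion or on a specific interaction.

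Here we derive bounds that hold for every pairing strength, every $m_s$ and a general class of interactions. They are exact statements about the BCS energy functional, not about full QCD. Section II treats the three-flavor equation of state, with Eq. (17) as its main result. Section III relates the two edges of the window through Eqs. (20) and (22).

## II. Thermodynamics of the CFL phase

### The model

We work at zero temperature with positive-energy quarks, and take

$$e_u=e_d=e_l=p,\qquad e_s=\sqrt{p^2+m_s^2}.$$

A label $k$ denotes a helicity and a pair of momenta $\pm\mathbf p$. Summing over helicities and directions gives the measure $dk=p^2dp/2\pi^2$. Each $k$ carries two nine-component annihilation operators $\psi,\tilde\psi$. The spin-zero antitriplet pair operators are

$$O_{IJ}=\epsilon_{Iaa'}\,\epsilon_{Jff'}\,\tilde\psi_{af}\,\psi_{a'f'},$$

where $a,a'$ are colors and $f,f'$ are flavors.

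A homogeneous state assigns an arbitrary density matrix to each $k$. Let $N_f(k)$ be its flavor occupations and $\alpha_{IJ}(k)=\langle O_{IJ}\rangle$. Its quark density is $n=\int dk\sum_fN_f$, and its energy density without the bag term is

$$\varepsilon=\int dk\sum_f e_fN_f-\sum_{I,J}(\alpha_{IJ},V_J\,\alpha_{IJ}),\tag{1}$$

where $(\alpha,V\alpha)=\iint dk\,dk'\,\alpha^*(k)V(k,k')\alpha(k')$. Free massless electrons may be added.

The kernel is $V_3=V$ for $ud$ pairs and $V_1=V_2=V_s$ for pairs containing a strange quark. We assume that:

- $V$ and $V_s$ are symmetric and satisfy $0\le V_s\le V$ pointwise.
- They vanish unless both arguments lie in $K=\{p\le\Lambda\}$, for some $\Lambda$.
- $\int V(k,k')\,dk'$ is bounded in $k$.

Contact, separable and logarithmically singular attractions of any strength are allowed. The states include gapless phases and arbitrary momentum- and helicity-dependent color-flavor orientations.

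We define

$$P_3(\mu)=\sup\,(\mu n-\varepsilon)\tag{2}$$

over electrically and color neutral states. We define $P_2(\mu)$ in the same way for states without strange quarks. The physical pressures are $P_3-B$ and $P_2-B$.

### Flavor-symmetric matter

Consider first a common dispersion $e$ and a common kernel $V$, and put $\xi=e-\mu$. One free color-flavor species has pressure $P_0=\int dk\,(|\xi|-\xi)$. For $e=p$ this is $\mu^4/12\pi^2$, and it vanishes for $\mu<0$.

We call a state CFL if it is invariant under the locked $SU(3)$, with $\alpha_{IJ}=b\,\delta_{IJ}$ and $b\geq 0$. A 2SC state involves only the red and green $u,d$ quarks, with $\alpha_{33}=b\ge0$. The suprema of $\mu n-\varepsilon$ over these two families define

$$P_{\rm CFL}[e,V]=9P_0+W_3,\qquad P_{\rm 2SC}[e,V]=4P_0+W_2 .\tag{3}$$

The condensation energies $W_3$ and $W_2$ each involve a single scalar gap function. As a supremum of linear functions, $P_{\rm CFL}$ is convex and decreasing in $e$, and increasing in $V$.

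For a general diagonal matrix $\xi$ with entries $\xi_f=e_f-\mu$, introduce

$$h=\sum_f\xi_f\hat N_f-\sum_{I,J}\big(\Delta^*_{IJ}O_{IJ}+{\rm h.c.}\big),\qquad 
\mathcal H(\Delta)=\begin{pmatrix}\xi&-D\\-D^\dagger&-\xi\end{pmatrix},$$

where $D_{af,a'f'}=\Delta_{IJ}\epsilon_{Iaa'}\epsilon_{Jff'}$. The lowest eigenvalue of $h$ is ${\rm Tr}(\xi-|\xi|)-G(\Delta)$, with

$$G(\Delta)=\tfrac12{\rm Tr}|\mathcal H(\Delta)|-{\rm Tr}|\xi|.$$

For the two symmetric patterns, with $x=\Delta^2$ and $F(x)=\sqrt{\xi^2+x}-|\xi|$, this reduces to

$$G_3(\xi;x)=8F(x)+F(4x),\qquad G_2(\xi;x)=4F(x).\tag{4}$$

Let $U_J$ be positive numbers. For any state set $\Delta_{IJ}=U_J\alpha_{IJ}$ and $x_J=\sum_I|\Delta_{IJ}|^2$. The variational principle for $h$ gives

$$-\sum_f\xi_fN_f+\sum_{I,J}U_J|\alpha_{IJ}|^2\le{\rm Tr}(|\xi|-\xi)+G(\Delta)-\sum_J\frac{x_J}{U_J}.\tag{5}$$

Call a function $U$ on $K$ *admissible* for $V$ if it lies between two positive constants and $(\chi,V\chi)\le\int_KU\chi^2dk$ for all $\chi\ge0$. Since $V\ge0$, we then have $(\alpha,V\alpha)\le\int_K U|\alpha|^2dk$ for complex $\alpha$ as well. With $c_2=1$ and $c_3=3$, we claim that

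$$W_j=\inf_{U\ \rm admissible}\int_Kdk\;w_j(\xi,U),\qquad 
w_j(\xi,U)=\max_{x\ge0}\Big[G_j(\xi;x)-\frac{c_jx}{U}\Big].\tag{6}$$

The inequality "$\le$" follows by integrating Eq. (5).

For the converse, the ground state of $h$ in pattern $j$ has $b=\Delta\,G_j'(\Delta^2)/c_j$. This increases with $\Delta$ and is at most 2. For $\zeta>0$, monotone iteration starting from $\Delta=\zeta$ therefore gives a bounded solution of $\Delta=\zeta+Vb$ on $K$.

Put $U=\Delta/b$. The inequality $2\chi(k)\chi(k')\le\chi(k)^2b(k')/b(k)+\chi(k')^2b(k)/b(k')$ gives

$$(\chi,V\chi)\le\int_K\chi^2\,\frac{Vb}{b}\,dk\le\int_KU\chi^2dk,$$

so $U$ is admissible. Since $G_j$ is concave in $x$ and $G_j'(\Delta^2)=c_j/U$, we have $w_j=G_j(\Delta^2)-c_j\Delta b$. Using this ground state as a trial state,

$$W_j\ge\int_K(G_j-2c_j\Delta b)\,dk+c_j(b,Vb)=\int_Kw_j\,dk-c_j\zeta\int_Kb\,dk .$$

Letting $\zeta\to0$ proves Eq. (6). The argument uses Schur's test, and the positivity properties that also underlie uniqueness of the one-component BCS state [12].

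### An inequality for the quasiparticle spectrum

Now let $\xi_u=\xi_d=\xi_l$, with $\xi_s$ arbitrary. For any complex matrix $\Delta_{IJ}$ and any $\lambda>0$, with $\bar x=(x_1+x_2)/2$, we shall prove

$$G(\Delta)\le\frac23\,G_3\Big(\xi_l;\frac{x_3+\lambda\bar x}{2}\Big)+\frac13\,G_3\Big(\xi_s;\frac{\bar x}{\lambda}\Big).\tag{7}$$

We start from the representation

$$G(\Delta)=\frac1\pi\int_0^\infty d\omega\,\ln\left|\frac{\det(i\omega-\mathcal H(\Delta))}{\det(i\omega-\mathcal H(0))}\right|.\tag{8}$$

Put $g_f=(\omega^2+\xi_f^2)^{-1/2}$ and $X=g^{1/2}Dg^{1/2}$. The modulus in Eq. (8) equals $|\det(1-\theta_2X^\dagger\theta_1X)|$, where $\theta_1,\theta_2$ are diagonal unitary matrices. By the Cauchy–Binet formula, it is at most the sum of the squared moduli of all minors of $X$. That sum is $\det(1+X^\dagger X)$.

The matrix $X$ has the same form as $D$, with $\Delta_{IJ}$ replaced by $\Delta'_{IJ}=\Delta_{IJ}\sqrt{g_fg_{f'}}$, where $f,f'$ are the two flavors other than $J$. Color and flavor rotations bring $\Delta'$ to a diagonal form with entries $d_J\ge0$, without changing the singular values of $X$.

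Then $X$ splits into three $2\times2$ blocks with eigenvalues $\pm d_J$, and one $3\times3$ block with characteristic polynomial $\kappa^3-\kappa\sum_J d_J^2-2d_1d_2d_3$. Hence, with $A=\Delta'^\dagger\Delta'$,

$$\det(1+X^\dagger X)=\det(1+A)^2\,\big[(1+{\rm Tr}A)^2+4\det A\big].\tag{9}$$

By Hadamard's inequality, replacing $A$ by its diagonal does not decrease the right side. Neither does replacing $A_{11}$ and $A_{22}$ by their mean. With $z=x_3g_l^2$ and $y=\bar xg_lg_s$, the integrand of Eq. (8) is therefore at most

$$\ell(z,y)=3\ln(1+z)+4\ln(1+y)+\ln\big[z+(1+2y)^2\big].\tag{10}$$

Define $\phi(t)=\ell(t,t)=8\ln(1+t)+\ln(1+4t)$. Then $G_3(\xi_f;x)=\pi^{-1}\int_0^\infty\phi(xg_f^2)\,d\omega$. Taking $u=\lambda\bar xg_l^2$ and $v=\bar xg_s^2/\lambda$, we see that Eq. (7) follows from

$$\ell(z,\sqrt{uv})\le\frac23\,\phi\Big(\frac{z+u}2\Big)+\frac13\,\phi(v),\qquad z,u,v\ge0.\tag{11}$$

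To prove Eq. (11), abbreviate

$$Z=1+z,\quad Y=1+y,\quad\beta=yY,\quad q=Z+4\beta,\quad N=Z+Y+6\beta .$$

The partial derivatives are $\ell_z=4(Z+3\beta)/(Zq)$ and $\ell_y=4N/(Yq)$. Introduce

$$\sigma=\frac{2y\ell_z}{\ell_y}=\frac{2\beta(Z+3\beta)}{ZN},\qquad
\rho(v)=\frac{v\phi'(v)}3=\frac{8v}{3(1+v)}+\frac{4v}{3(1+4v)} .$$

The function $\rho$ is increasing. Direct subtraction gives

$$\sigma-y=\frac{y(y-z)(Z+6\beta)}{ZN},\qquad
\frac{y\ell_y}2-\rho(y)=\frac{2y(1+2y)(y-z)}{qY(1+4y)} .\tag{12}$$

Combining these two identities,

$$\rho(\sigma)-\frac{y\ell_y}{2}=\frac{2y(y-z)}{3qY(1+4y)}\left\{\Pi\Big[\frac{4(1+4y)}{C_1}+\frac{2Y}{C_4}\Big]-3(1+2y)\right\},\tag{13}$$

where $C_r=ZN(1+r\sigma)$ and $\Pi=(Z+6\beta)q=Z^2+10\beta Z+24\beta^2$. Since $ZY\le Z^2+\beta Z$,

$$C_1\le C_4=Z^2+ZY+14\beta Z+24\beta^2\le2\Pi .$$

The braces in Eq. (13) are thus at least $2(1+4y)+Y-3(1+2y)=3y$. For $y>0$, both $\sigma-y$ and $\rho(\sigma)-y\ell_y/2$ therefore have the sign of $y-z$.

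Fix $t=(z+u)/2>0$; the case $t=0$ is immediate. Choose any $v_*>t$, and maximize

$$L(u,v)=\ell(2t-u,\sqrt{uv})-\tfrac13\phi(v)$$

over $0\le u\le2t$, $0\le v\le v_*$.

If $uv=0$, then $L\le L(0,0)$. Along the ray $u=(1+2t)v$, the derivative of $L$ with respect to $v$ at the origin is $4[(1+2t)^{1/2}+(1+2t)^{-1/2}-2]>0$. So a maximum has $u,v>0$. There the conditions $\partial_uL\ge0$ and $\partial_vL\ge0$ read

$$v\ge\sigma\quad(\text{with equality if }z>0),\tag{14}$$

$$y\ell_y/2\ge\rho(v)\quad(\text{with equality if }v<v_*).\tag{15}$$

Together they give $y\ell_y/2\ge\rho(\sigma)$, so $z\ge y>0$ by Eq. (13). Then $v=\sigma\le y$ and $u=y^2/v\ge y$, whence $v\le t<v_*$. Equation (15) is now an equality, and Eq. (13) forces $z=y$. Thus $z=u=v=t$, and

$$\max L=\tfrac23\phi(t).\tag{16}$$

Since $v_*$ is arbitrary, Eqs. (11) and (7) are proved.

### Bounds on the equation of state

Define

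$$\bar e=\frac{2e_l+e_s}{3},\qquad\bar V=\frac{V+2V_s}{3},\qquad V'=\frac{V_s^2}{V},$$

with $V'=0$ where $V=0$. For all $\mu$, $m_s$, $V$ and $V_s$,

$$\boxed{\;P_{\rm CFL}[\bar e,\bar V]\;\le\;P_3\;\le\;\tfrac23P_{\rm CFL}[e_l,V]+\tfrac13P_{\rm CFL}[e_s,V']\;}\tag{17}$$

For the lower bound, note that every color or flavor octet operator has zero expectation in a CFL state. Such a state is exactly neutral, and its three flavors have equal momentum distributions. Its energy (1) is therefore that of the symmetric model with $\bar e$ and $\bar V$.

For the upper bound we drop neutrality. Let $U_l$ be admissible for $V$, and $U_s$ for $V'$. Given $\chi\ge0$, put $\chi_\pm=\chi\,(U_s/U_l)^{\pm1/4}$. Since $V_s=\sqrt{VV'}$, the Cauchy–Schwarz inequality gives

$$(\chi,V_s\chi)\le(\chi_+,V\chi_+)^{1/2}(\chi_-,V'\chi_-)^{1/2}\le\int_K\sqrt{U_lU_s}\,\chi^2dk .$$

Thus $\sqrt{U_lU_s}$ is admissible for $V_s$. This step is the log-convexity argument known from positive matrices and QCD inequalities [13].

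Apply Eq. (5) with $U_3=U_l$ and $U_1=U_2=\sqrt{U_lU_s}$. Apply Eq. (7) at each $k$ with $\lambda=\sqrt{U_l/U_s}$. For this choice,

$$\sum_J\frac{x_J}{U_J}=\frac23\cdot\frac{3}{U_l}\cdot\frac{x_3+\lambda\bar x}2+\frac13\cdot\frac3{U_s}\cdot\frac{\bar x}\lambda ,$$

and consequently

$$G(\Delta)-\sum_J\frac{x_J}{U_J}\le\tfrac23\,w_3(\xi_l,U_l)+\tfrac13\,w_3(\xi_s,U_s).$$

Modes outside $K$ contribute at most their free pressure. Integrating over $k$ and using Eq. (6) completes the proof of Eq. (17).

For $m_s=0$ and $V_s=V$ the two bounds coincide. CFL pairing is then a global ground state of the functional at every coupling.

For $V_s=V$ the bounds also fix the $m_s^2$ term exactly. The function $Q(\tau)=P_{\rm CFL}[p+\tau/2p,V]$ is convex and has finite slope at $\tau=0^+$. The shift $\delta=e_s-p$ obeys $\delta=(m_s^2-\delta^2)/2p$, and occupations are bounded. Up to $O(m_s^4\ln m_s)$, the two sides of Eq. (17) are therefore $Q(m_s^2/3)$ and $[2Q(0)+Q(m_s^2)]/3$. Hence

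$$P_3=Q(0)+\tfrac13\,Q'(0^+)\,m_s^2+o(m_s^2)\tag{18}$$

to all orders in the gap.

The free part of the lower bound has a common Fermi momentum $\nu$ determined by $\bar e(\nu)=\mu$. It is exactly the free term used in Refs. [4, 5]. To indicate the width of the bracket, take $V=0$, $\mu=310$ MeV and $m_s=150$ MeV. The two sides of Eq. (17) are then $73.8$ and $75.3$ MeV fm$^{-3}$.

## III. Stability of the CFL phase

Let $3\mu_0=930$ MeV be the energy per baryon of iron. A state has lower energy per baryon precisely when $\mu_0n-\varepsilon>B$. The stability window is therefore

$$P_2(\mu_0)\le B<P_3(\mu_0).\tag{19}$$

Equation (17) bounds the right edge. The left edge also depends on pairing, because the kernel $V$ acts in two-flavor matter too.

### The ratio of condensation energies

For every common dispersion and every kernel in our class,

$$\boxed{\;\tfrac32\,W_2\le W_3\le\tfrac{25}{12}\,W_2\;}\tag{20}$$

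To see this, write $\eta(x)=F(x)/x=1/(\sqrt{\xi^2+x}+|\xi|)$, so that

$$G_3=12x\big[\tfrac23\eta(x)+\tfrac13\eta(4x)\big].$$

The function $\eta$ is convex in $x$, being the reciprocal of a positive concave function.

It is also concave in $x^{-1/2}$. Its second derivative in that variable is $|\xi|\,[s(3+2s^2)(1+s^2)^{-3/2}-2]$, with $s=|\xi|x^{-1/2}$. This is nonpositive because $4(1+s^2)^3-s^2(3+2s^2)^2=4+3s^2$.

Jensen's inequality in each of the two variables gives

$$\tfrac32\,G_2(2x)\le G_3(x)\le\tfrac{25}{12}\,G_2\big(\tfrac{36}{25}x\big).\tag{21}$$

Subtracting $3x/U$ and maximizing over $x$ yields $\tfrac32w_2\le w_3\le\tfrac{25}{12}w_2$. Equation (6) then proves Eq. (20).

Both constants are optimal. Let the kernel equal $V_0$ when both arguments lie in a shell $S$, and vanish otherwise. Then

$$W_j=\max_x\Big[\int_SG_j\,dk-\frac{c_jx}{V_0}\Big].$$

As $V_0\to\infty$, $G_3\simeq10\sqrt x$ and $G_2\simeq4\sqrt x$, so $W_3/W_2\to(100/3)/16=25/12$.

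If instead $S$ avoids the Fermi surface, both patterns appear at the same critical $V_0$. Just above it, the linear terms in $x$ are in the ratio 3 and the quadratic terms in the ratio 6, so $W_3/W_2\to3^2/6=3/2$. The known weak-coupling value $3\cdot2^{-2/3}\simeq1.89$ [11] lies between these limits.

### Neutral two-flavor matter

From now on $P_0$, $W_2$ and $W_3$ refer to massless quarks with kernel $V$. For every $m_s$,

$$\boxed{\;P_2(\mu)\ge\min_{\mu'}\Big\{4P_0(\mu')+\tfrac{12}{25}\big[P_3(\mu')-9P_0(\mu')\big]_++\tfrac98P_0(3\mu-2\mu')\Big\}\;}\tag{22}$$

where $[\,\cdot\,]_+$ is the positive part. The interaction does not appear explicitly. The three-flavor equation of state alone bounds the left edge.

To prove Eq. (22), give each of the four paired species the same BCS occupation $\vartheta(k)$ and the same density $n_*$. Add unpaired blue $d$ quarks with density $16n_*/9$, and blue $u$ quarks and electrons with density $2n_*/9$ each. This state is electrically and color neutral, and $n=6n_*$.

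The paired quarks have $b=4\sqrt{\vartheta(1-\vartheta)}$ and energy $8\int p\,\vartheta\,dk-(b,Vb)$. This energy is convex in $\vartheta$, because $b(k)b(k')$ is a geometric mean of nonnegative concave functions. Its infimum at fixed $n_*$ is therefore convex in $n_*$. The Legendre transform of that infimum with respect to $4n_*$ is $P_{\rm 2SC}(\mu')$, since the trial states in the proof of Eq. (6) have this form.

The blue quarks and electrons have Fermi momenta in the ratio $2:1:1$. The Legendre transform of their energy with respect to $2n_*$ is

$$P_0(\mu'')+2P_0(\mu''/2)=\tfrac98P_0(\mu'').$$

The transform of the sum of these two convex energies is the minimum of the sum of their transforms over $4\mu'+2\mu''=6\mu$. Hence

$$P_2(\mu)\ge\min_{\mu'}\big\{4P_0(\mu')+W_2(\mu')+\tfrac98P_0(3\mu-2\mu')\big\}.\tag{23}$$

Finally, Eq. (17) and the monotonicity of $P_{\rm CFL}$ give $P_3\le9P_0+W_3$. Equation (20) then turns Eq. (23) into Eq. (22).

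There is also an upper bound. For any $\mu_e$, put $\mu_u=\mu-2\mu_e/3$ and $\mu_d=\mu+\mu_e/3$. Then

$$P_2(\mu)\le3P_0(\mu_u)+3P_0(\mu_d)+P_0(\mu_e)+\tfrac12\big[W_2(\mu_u)+W_2(\mu_d)\big].\tag{24}$$

Indeed, electric neutrality lets us replace $\mu n$ by $\mu_un_u+\mu_dn_d+\mu_en_e$. With two flavors, the determinant (9) is

$$(1+x_3g_ug_d)^4\le(1+\lambda x_3g_u^2)^2(1+x_3g_d^2/\lambda)^2 .$$

Thus $G\le\tfrac12G_2(\xi_u;\lambda x_3)+\tfrac12G_2(\xi_d;x_3/\lambda)$. For $U_u$ and $U_d$ admissible, apply Eq. (5) with $U_3=\sqrt{U_uU_d}$ and $\lambda=\sqrt{U_u/U_d}$. Equation (6) then gives Eq. (24).

Setting $\mu_e=0$ and using Eq. (20), we find $P_2\le\tfrac23P_{\rm CFL}[e_l,V]$. For every interaction, the window therefore contains the interval

$$\tfrac23P_{\rm CFL}[e_l,V]\le B<P_{\rm CFL}[\bar e,\bar V]\qquad(\mu=\mu_0)\tag{25}$$

whenever that interval is nonempty. For three degenerate flavors with $V_s=V$ it spans a factor $3/2$, so the window never closes.

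### Application to the usual equation of state

Suppose that the three-flavor pressure has the form used in Refs. [5, 6, 8],

$$P_3(\mu)=\frac{3\mu^4}{4\pi^2}+\frac{3\Delta^2\mu^2}{\pi^2}.\tag{26}$$

At finite $m_s$, $\Delta^2$ here stands for $\Delta^2-m_s^2/4$. With $P_0(\mu_0)=10.149$ MeV fm$^{-3}$, the left edge $B_{\min}=P_2(\mu_0)$ obeys

$$\frac{B_{\min}}{P_0(\mu_0)}\ge\max\left\{\frac{243}{(1+2^{4/3})^3},\ \min_r\Big[4r^4+\frac{432}{25}\frac{\Delta^2}{\mu_0^2}r^2+\frac98(3-2r)^4\Big]\right\}.\tag{27}$$

The first entry comes from unpaired matter with $n_d=2n_u$. The second is Eq. (22), and it dominates for $\Delta\gtrsim67$ MeV. For $\Delta=100$, 150 and 200 MeV, its minimum lies at $r\simeq0.905$, $0.873$ and $0.834$.

For $\Delta\le200$ MeV, this bound needs Eq. (26) only in the range $0.6\le\mu/\mu_0\le1.4$. Outside that range the free terms of Eq. (22) already exceed the minimum.

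For $m_s=0$ and $V_s=V$, Eqs. (20) and (24) with $\mu_e=0.24\mu_0$ also give

$$B_{\min}/P_0(\mu_0)\le5.5784+22.464\,\Delta^2/\mu_0^2 .\tag{28}$$

To translate these limits into stellar masses, we assume Eq. (26) throughout the star. We use the fit of Zhang and Mann [8] to the maximum nonrotating mass:

$$M_{\max}=\frac{15.17\,M_\odot}{(B/{\rm MeV\,fm^{-3}})^{1/2}}\,\frac{\bar M}{0.05168},$$

$$\bar M=R(0.4537)+\big[0.05168-R(0.3313)\big]\exp(-\bar\lambda^{0.2676}).$$

Here $R(c)=0.1204/[1+0.8220\exp(-\bar\lambda^{c})]$ and $\bar\lambda=3\Delta^4/4B$. At fixed $\Delta$, the mass decreases with $B$. Table I lists direct evaluations of these formulas.

**Table I.** Edges of the window in MeV fm$^{-3}$, and maximum masses in $M_\odot$, for Eq. (26). The mass columns use the unpaired left edge and the left edge from Eq. (27), respectively.

| $\Delta$ (MeV) | Right edge | $B_{\min}\ge$, Eq. (27) | $B_{\min}\le$, Eq. (28) | $M_{\max}$, unpaired edge | $M_{\max}$, new limit |
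|---|---|---|---|---|---|
| 0 | 91.3 | 56.5 | 56.7 | 2.02 | 2.02 |
| 50 | 100.8 | 56.5 | 62.6 | 2.12 | 2.12 |
| 100 | 129.4 | 65.0 | 80.4 | 2.45 | 2.26 |
| 150 | 176.9 | 83.1 | 110.0 | 2.97 | 2.32 |
| 200 | 243.4 | 106.3 | 151.6 | 3.51 | 2.33 |

## IV. Discussion

Pairing does widen the stability window, as found in Ref. [5], but it moves both edges. Equation (17) replaces the order-$\Delta^2$ estimate of the right edge by bounds valid at every coupling, covering all homogeneous competitors of the CFL phase. Equations (20) and (22) show that a large CFL condensation energy forces a large two-flavor one, whatever the shape of the kernel.

The region removed from the window has large $\Delta$ and small $B$, which is where the heaviest CFL stars were found. For the gaps in Table I, pairing raises the largest allowed mass by at most about 16%, compared with up to 74% when the left edge is held fixed.

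These conclusions apply to the functional (1), with fixed quark masses, a density-independent kernel and a flavor-independent $B$. Crystalline phases and antiquark contributions are not included. Nor are the gluonic corrections to the condensation energy found in Ref. [10], which differ between the two phases. We have bracketed the left edge, but have not determined the neutral two-flavor ground state.

Equations (17) and (20) do not depend on the form of the dispersion. They also hold for a renormalized quark velocity, which mimics the usual perturbative reduction of the $\mu^4$ term. Such a reduction would raise the masses in Table I, with or without pairing. Finally, one may abandon the requirement that bulk two-flavor matter be unbound, as proposed in Ref. [14]. Equation (22) then identifies CFL equations of state and bag constants for which bound two-flavor matter is unavoidable.
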